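\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\SA}{\operatorname{SNA}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Copies of $c_0$ in $\SA(M)$]{A short proof that the set of strongly norm-attaining Lipschitz functions contains $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete: for every infinite metric space $M$, there is a copy of $c_0$ consisting of strongly norm-attaining Lipschitz functions on $M$. The argument has one lemma and two cases, and it uses no completeness, compactness or Ramsey theory.
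\end{abstract}

\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space with a base point $0$. The Lipschitz functions $f\colon M\to\mathbb R$ with $f(0)=0$ form a Banach space $\Lip(M)$ with the norm
$$\Vert f\Vert:=\sup_{p\neq q}\frac{\vert f(p)-f(q)\vert}{d(p,q)}.$$
A function $f$ \textit{strongly attains its norm} when some pair of distinct points realizes this supremum, and $\SA(M)$ stands for the set of all such functions. The study of this set began in \cite{god,kms} with the question of whether it is dense.

Its linear structure was first examined by Kadets and Rold\'an \cite{karo}. For infinite $M$, the whole space $\Lip(M)$ was known to contain $\ell_\infty$ \cite{cdw}, even isometrically \cite{cj}. Kadets and Rold\'an showed that $\SA(M)$ contains every $\ell_1^n$, but cannot contain $\ell_1$ when $M$ is separable. They asked whether it contains an isomorphic copy of $c_0$ whenever $M$ is infinite and complete \cite[Question 2]{karo}.

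Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete \cite{amrt} answered in the affirmative. Their proof treats separately the spaces with infinitely many cluster points, the countable compact spaces (through Dalet's duality results \cite{dalet}), and the spaces with a part that is discrete but not uniformly discrete. The remaining spaces require further cases and two applications of Ramsey's theorem. Later, Dantas, Medina, Quilis and Rold\'an \cite[Theorem 4.2]{dmqr} obtained an isometric copy of $c_0$ when $M$ is not uniformly discrete. Their argument removes the need for duality, but it builds on two of the cases of \cite{amrt} and also uses Ramsey's theorem. It is noted in the introduction of \cite{cjlr} that completeness can be dropped.

The purpose of this note is to prove the full result directly, in the following form.

\begin{maintheorem}
Let $M$ be an infinite pointed metric space, not necessarily complete. Then there is a linear operator $T\colon c_0\to\Lip(M)$ such that $T(c_0)\subseteq\SA(M)$ and
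$$\Vert\lambda\Vert_\infty\leq\Vert T\lambda\Vert\leq 2\Vert\lambda\Vert_\infty\qquad\text{for all }\lambda\in c_0.$$
\end{maintheorem}

Section \ref{section:notation} contains a criterion for norm attainment, and Section \ref{section:main} contains the proof of the theorem, whose plan is as follows. Write $R(x)$ for the distance from $x$ to the rest of $M$, and call two distinct points \textit{close} if $d(x,y)\leq R(x)+R(y)$. If there are infinitely many disjoint close pairs, we place one function on each pair. Otherwise a finite set meets all close pairs, and this produces a sequence of balls lying in disjoint annuli around a single point. We then place a tent function on each ball.

Both kinds of functions come from earlier work. The radius $R$ and functions supported on pairs with $d(x,y)<R(x)+R(y)$ appear in \cite[Lemma 3.5]{amrt}. Tent functions are used in \cite{cdw} and \cite[Section 3]{dmqr}. The proof of \cite[Theorem 4.2]{dmqr} compares $d(x,y)$ with $R(x)+R(y)$ along a convergent sequence, and in one case places tents at rapidly decreasing distances from the limit. What we add is the alternative above, in which close pairs include the case of equality, together with a construction of annuli whose centre need not be a cluster point. These make it unnecessary to classify $M$ topologically.

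\section{Notation and preliminary results}\label{section:notation}

We write $\overline B(x,r)$ for the closed ball with centre $x$ and radius $r$, and
$$R(x):=\inf\{d(x,y): y\in M,\ y\neq x\},$$
which may be zero. By the \textit{support} of a function we mean the set where it does not vanish.

The following lemma serves for both cases of the proof. Its norm estimate is standard (see \cite{cdw} and \cite[Lemma 2.1]{amrt}), and the reduction to finitely many pairs is in the spirit of \cite[Lemma 3.5]{amrt}.

\begin{lemma}\label{lemma:criterion}
Let $\{f_n\}$ be a sequence in the unit ball of $\Lip(M)$ with pairwise disjoint supports $U_n$. Suppose that:
\begin{enumerate}
\item for each $n$ there are distinct points $x_n,y_n\notin\bigcup_{m\neq n}U_m$ such that $f_n(x_n)-f_n(y_n)=d(x_n,y_n)$;
\item for each $n\neq m$, only finitely many pairs $(p,q)\in U_n\times U_m$ satisfy $\vert f_n(p)\vert+\vert f_m(q)\vert>d(p,q)$.
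\end{enumerate}
Then the pointwise sum $T\lambda:=\sum_n\lambda_nf_n$ defines an operator as in the Main Theorem.
\end{lemma}

\begin{proof}
At each point at most one term of the sum is nonzero, so $T$ is well defined and linear. Let $\lambda\in c_0$ with $\Vert\lambda\Vert_\infty=1$, put $g:=T\lambda$, and write $s(p,q):=\vert g(p)-g(q)\vert/d(p,q)$ for $p\neq q$. Choose $k$ with $\vert\lambda_k\vert=1$. By (1), $s(x_k,y_k)=1$.

Suppose that $s(p,q)>1$. Then $g(p)-g(q)=\sum_n\lambda_n(f_n(p)-f_n(q))$ has more than one nonzero term, so $p\in U_n$ and $q\in U_m$ for some $n\neq m$. Since $f_n(q)=f_m(p)=0$, both $\vert f_n(p)\vert$ and $\vert f_m(q)\vert$ are at most $d(p,q)$, and
\begin{equation}\label{eq:slope}
s(p,q)\leq\frac{\vert\lambda_n\vert\,\vert f_n(p)\vert+\vert\lambda_m\vert\,\vert f_m(q)\vert}{d(p,q)}\leq\vert\lambda_n\vert+\vert\lambda_m\vert.
\end{equation}
It follows that $1\leq\Vert g\Vert\leq2$.

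If $\Vert g\Vert=1$, the norm is attained at $(x_k,y_k)$. Otherwise, fix $\varepsilon>0$ with $\Vert g\Vert>1+\varepsilon$. When $s(p,q)>1+\varepsilon$, \eqref{eq:slope} forces $\vert\lambda_n\vert,\vert\lambda_m\vert>\varepsilon$ and $\vert f_n(p)\vert+\vert f_m(q)\vert>d(p,q)$. As $\lambda\in c_0$, this leaves finitely many choices of $(n,m)$, and by (2) each allows finitely many choices of $(p,q)$. Hence $\Vert g\Vert$ is a supremum over finitely many pairs, and it is attained.
\end{proof}

\section{Main result}\label{section:main}

\begin{proof}[Proof of the Main Theorem]
Recall that distinct points $x,y$ are close if $d(x,y)\leq R(x)+R(y)$. In each of the two cases below we construct functions to which Lemma \ref{lemma:criterion} applies.

\medskip

\underline{Case 1}: The complement of every finite set contains a close pair.

\medskip

Choose inductively pairwise disjoint close pairs $\{x_n,y_n\}\subseteq M\setminus\{0\}$, and define
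$$f_n(x_n):=R(x_n),\qquad f_n(y_n):=R(x_n)-d(x_n,y_n),\qquad f_n:=0\text{ elsewhere}.$$
Since $0\leq d(x_n,y_n)-R(x_n)\leq R(y_n)$, we have $\vert f_n\vert\leq R$ on $M$. Thus $\vert f_n(p)-f_n(q)\vert\leq R(p)\leq d(p,q)$ whenever $p\neq q$ and $f_n(q)=0$. On the only remaining pair we have $f_n(x_n)-f_n(y_n)=d(x_n,y_n)$. So $\Vert f_n\Vert=1$ and (1) holds, while (2) holds because the supports are finite.

\medskip

\underline{Case 2}: There is a finite set $F$, which we may take to contain $0$, such that
\begin{equation}\label{eq:far}
R(x)+R(y)<d(x,y)\qquad\text{for all distinct }x,y\in M\setminus F.
\end{equation}

As $M\setminus F$ is infinite, two of its points $u\neq v$ have a common nearest point in $F$. Then
$$R(u)+R(v)<d(u,v)\leq d(u,F)+d(v,F),$$
so we may assume that $\varepsilon_1:=d(u,F)-R(u)>0$. Consider the $1$-Lipschitz function
$$\varphi(p):=d(p,u)-R(u).$$
It is at least $\varepsilon_1$ on $F$, and its infimum over $M\setminus\{u\}$ is $0$.

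Given $\varepsilon_n\in(0,\varepsilon_1]$, choose $x_n\neq u$ with $\varphi(x_n)<\varepsilon_n/2$. Then $x_n\notin F$, so \eqref{eq:far} applied to $x_n$ and $u$ gives $R(x_n)<\varphi(x_n)$. Hence there is $y_n\neq x_n$ with $r_n:=d(x_n,y_n)<\varphi(x_n)$. Put $\varepsilon_{n+1}:=\varphi(x_n)-r_n\in(0,\varepsilon_n)$ and continue inductively.

Now define the $1$-Lipschitz functions
$$f_n(p):=\max\{r_n-d(p,x_n),0\}.$$
The ball $B_n:=\overline B(x_n,r_n)$ contains $x_n$, $y_n$ and the support of $f_n$, and $f_n(x_n)-f_n(y_n)=d(x_n,y_n)$. For $p\in B_n$ we have $\vert\varphi(p)-\varphi(x_n)\vert\leq d(p,x_n)=r_n-f_n(p)$. Since $\varphi(x_n)-r_n=\varepsilon_{n+1}$ and $\varphi(x_n)+r_n<\varepsilon_n$, this gives
\begin{equation}\label{eq:annulus}
\varepsilon_{n+1}+f_n(p)\leq\varphi(p)<\varepsilon_n-f_n(p)\qquad\text{for all }p\in B_n.
\end{equation}
In particular, the balls $B_n$ lie in the pairwise disjoint annuli $\{\varepsilon_{n+1}\leq\varphi<\varepsilon_n\}$, none of which meets $F$. So $f_n(0)=0$, the supports are disjoint, and (1) holds. Finally, if $n<m$, $p\in B_n$ and $q\in B_m$, then \eqref{eq:annulus} and $\varepsilon_m\leq\varepsilon_{n+1}$ yield
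$$f_n(p)+f_m(q)<\big(\varphi(p)-\varepsilon_{n+1}\big)+\big(\varepsilon_m-\varphi(q)\big)\leq\varphi(p)-\varphi(q)\leq d(p,q).$$
Thus (2) holds, with no exceptional pairs.
\end{proof}

\begin{remark}
In Case 2 the operator $T$ is an isometry, since the middle term of \eqref{eq:slope} never exceeds $1$. An isometry cannot be found for every $M$, by \cite[Theorem 4.1]{dmqr}. However, James's distortion theorem \cite{james} states that every space isomorphic to $c_0$ has a subspace $(1+\varepsilon)$-isomorphic to $c_0$, for each $\varepsilon>0$. So the constant $2$ in the Main Theorem can be replaced by $1+\varepsilon$.
\end{remark}

\begin{remark}
The proof of Lemma \ref{lemma:criterion} is unchanged if the coefficients $\lambda_n$ belong to a real or complex Banach space $Y$ and their absolute values are read as norms. Hence, for every infinite $M$, the strongly norm-attaining Lipschitz maps from $M$ to $Y$ contain a $2$-isomorphic copy of $c_0(Y)$.
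\end{remark}

\end{document}
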